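# The sharp Sobolev exponent for product rigidity in Carnot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleiner, Müller and Xie proved that a sufficiently regular Sobolev map between products of nonabelian indecomposable Carnot groups is a product map if its Pansu differential is invertible almost everywhere. We prove this in $W^{1,2}$ for all such groups, and show that it fails in $W^{1,p}$ for every $p<2$, already for continuous maps of $\mathbb H\times\mathbb H$. More precisely, the bound $|\{|Df|>t\}|=o(t^{-2})$ implies rigidity and the bound $O(t^{-2})$ does not. We also show that $2$ is the sharp exponent in their holomorphicity theorem for $\mathbb H_m^{\mathbb C}$, $m\ge2$.

## 1. Introduction

Let $G=\prod_{i=1}^nG_i$ and $G'=\prod_{j=1}^{n'}G_j'$, where each factor is a nonabelian Carnot group that is not a nontrivial product of Carnot groups. Let $\nu_i$ be the homogeneous dimension of $G_i$, and let $U=\prod U_i$ with $U_i\subset G_i$ open and connected.

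We write $Df$ for the approximate Pansu differential of a Sobolev map $f$, and call $f$ *nondegenerate* if $Df(x)$ is an isomorphism for a.e. $x$. A map $f:U\to G'$ *splits* if $n=n'$ and, after permuting the factors of $G'$, $f(x)=(f_1(x_1),\dots,f_n(x_n))$ a.e. The real and complex Heisenberg groups are $\mathbb H_m$ and $\mathbb H_m^{\mathbb C}$, and $\mathbb H=\mathbb H_1$.

### Previous results

Kleiner, Müller and Xie [KMX1, Theorem 1.1] proved that nondegenerate $W^{1,p}_{\rm loc}$ maps split if $p>\sum_i\nu_i$. In [KMX2] they improved this to
$$p\ge\max\{\nu_i-1:\ G_i\cong G_k\text{ for some }k\ne i\},$$
and to $p\geq2$ when every factor is $\mathbb H_m$ with $m\ge2$ or a complex Heisenberg group. They also proved there that nondegenerate $W^{1,2m+1}_{\rm loc}$ maps of $\mathbb H_m^{\mathbb C}$ are holomorphic or antiholomorphic. They asked for the threshold exponents in these results, and in particular whether there are counterexamples on $\mathbb H\times\mathbb H$ for $p=1$. The range $p<3$ for $\mathbb H\times\mathbb H$ is again stated as open in the 2026 paper [KMSX2].

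Kleiner, Müller, Székelyhidi and Xie solved the analogous problem on $\mathbb R^n\times\mathbb R^n$, $n\ge 2$, where the differential is assumed to be split and invertible. Rigidity holds in $W^{1,2}$ [KMSX2]. For every $\beta<1$ it fails for $C^\beta$ maps with gradient in weak $L^2$ [KMSX1].

### New results

**Theorem A.** *Let $f\in W^{1,1}_{\rm loc}(U;G')$ be nondegenerate, and suppose that for every compact $Z\subset U$,*
$$\lim_{t\to\infty}t^2\,|\{x\in Z:|Df(x)|>t\}|=0.\tag{1}$$
*Then $f$ splits. In particular, every nondegenerate $W^{1,2}_{\rm loc}$ map splits.*

A function is *locally in weak $L^2$* if the corresponding quantity in (1) is merely bounded. The next theorem shows that this is not enough.

**Theorem B.** *Let $H$ be $\mathbb H_m$, $m\ge1$, or a nonabelian free Carnot group. There are nondegenerate maps $f,F:H\times H\to H\times H$, lying in $W^{1,p}_{\rm loc}$ for all $p<2$, such that:*

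1. *both equal $(x_1,x_2)\mapsto(x_2,x_1)$ near $e$ and the identity outside a compact set, so neither splits;*
2. *$|Df|$ is locally in weak $L^2$;*
3. *$F$ is continuous.*

**Theorem C.** *If $m\ge2$, every nondegenerate $W^{1,2}_{\rm loc}$ map from a connected open subset of $\mathbb H_m^{\mathbb C}$ to $\mathbb H_m^{\mathbb C}$ agrees a.e. with a holomorphic or antiholomorphic map. For every $m\ge1$, this conclusion fails for some continuous nondegenerate map lying in $W^{1,p}_{\rm loc}$ for all $p<2$.*

In contrast with the Euclidean case, properties 2 and 3 of Theorem B cannot be combined on $\mathbb H\times\mathbb H$.

**Theorem D.** *Suppose all factors of $G$ and $G'$ are $\mathbb H$. A continuous nondegenerate map $f\in W^{1,1}_{\rm loc}(U;G')$ splits if either*

1. *$|Df|$ is locally in weak $L^2$, or*
2. *$f\in W^{1,p}_{\rm loc}$ for some $1\le p<2$ and $f$ is locally Hölder with exponent $\frac{2-p}{3-p}$.*

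Thus $2$ is the least exponent for which product rigidity holds in general, and it is the exact threshold for the groups of Theorem B. We do not claim that it is the threshold for each individual group. For holomorphicity on $\mathbb H_1^{\mathbb C}$ we leave the range $2\le p<3$ open.

### Methods and credit

The proofs in [KMX1, KMX2] for general groups pull back forms whose weight grows with the group. We instead integrate arbitrary $1$-forms over images of closed horizontal polygons, which involves only $2\times2$ minors. Winding numbers play a related role in [WY1]. The final step of Theorem A, with disjoint cylinders, is from [KMX1], and the positive part of Theorem C adapts the argument given there. To reach (1) we use Lipschitz truncation [AF], in the spirit of the theory of Jacobians below the natural exponent [IS].

The counterexamples use a generic projection onto a $1$-skeleton, an idea from [FF, HL]. Skeleton projections were used for Sobolev extensions into Heisenberg groups in [Zi]. As in [KMSX1], we then iterate on an error set of small energy. The passage to continuous maps is reminiscent of the multiscale fillings of [WY2].

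## 2. Preliminaries

Each Carnot group carries its Carnot–Carathéodory distance $d$, dilations $\delta_r$ and Haar measure. We identify the first layer $V_1$ with the horizontal left invariant vector fields. We write $\nabla$ for the horizontal gradient and $\pi:G\to V_1$ for the abelianization. For a graded homomorphism $A$, the operator norm $|A|$ on $V_1$ equals its Lipschitz constant.

A measurable map $f:U\to G'$ is in $W^{1,p}_{\rm loc}$ if there is $\Gamma\in L^p_{\rm loc}$ such that, for all $z\in G'$, $d(z,f)\in W^{1,p}_{\rm loc}(U)$ and $|\nabla d(z,f)|\le\Gamma$ a.e. We use the following standard facts.

**(P1)** ([Pa], [Vo], [KMX2, §2 and Appendix A].) A $W^{1,1}_{\rm loc}$ map $f$ has an approximate Pansu differential a.e., and this is a graded homomorphism. Lipschitz maps are Pansu differentiable a.e. Differentials of two maps agree a.e. on the set where the maps agree, and $|Df|$ is the least possible $\Gamma$ above. If $\psi:G'\to\mathbb R$ is Lipschitz, then $\psi\circ f\in W^{1,1}_{\rm loc}$ and $|X(\psi\circ f)|\le\operatorname{Lip}(\psi)|Df(X)|$ for $X\in V_1$. If $\psi$ is also smooth, then $X(\psi\circ f)=d\psi_f(Df(X))$.

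**(P2)** ([HK, §§3, 11, 14].) Let $M$ be the Hardy–Littlewood maximal operator and $f\in W^{1,1}_{\rm loc}(G;G')$. The open set $\Omega_\lambda=\{M|Df|>\lambda\}$ satisfies
$$|\Omega_\lambda|\le \frac C\lambda\int_{\{|Df|>\lambda/2\}}|Df|,$$
and $f$ is $C\lambda$-Lipschitz on $G\setminus(\Omega_\lambda\cup N)$ for a null set $N$.

**(P3)** ([Xi, Proposition 2.5], [KMX1, §7.1].) For products as in §1, every graded isomorphism $G\to G'$ maps each factor onto a factor.

**(P4)** ([RR, §6].) Every graded automorphism of the Lie algebra of $\mathbb H_m^{\mathbb C}$ is complex linear or antilinear.

We also use Vitali's covering theorem and the local density of smooth functions in scalar Sobolev spaces.

## 3. Product rigidity

For an $\mathbb R^2$-valued Sobolev map $u$ and commuting horizontal fields $X,Y$, consider the distributional identity
$$Y\big(\alpha(u)\cdot Xu\big)=X\big(\alpha(u)\cdot Yu\big)\qquad\text{for all }\alpha\in C_c^\infty(\mathbb R^2;\mathbb R^2).\tag{2}$$
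We regard $\alpha$ as a $1$-form. We first show that (2) forces rigidity, and then verify (2).

### 3.1. Closed polygons

**Proposition 1.** *Let $H_1,H_2$ be Carnot groups and $W_i\subset H_i$ open sets, with $W_2$ connected. Suppose $u\in W^{1,1}_{\rm loc}(W_1\times W_2;\mathbb R^2)$ satisfies (2) for all $X\in V_1(H_1)$ and $Y\in V_1(H_2)$. Let $E$ be the set where $X\mapsto Xu$ maps $V_1(H_1)$ onto $\mathbb R^2$. Then, up to a null set, $E=E_1\times W_2$ for some measurable $E_1\subset W_1$.*

*Proof.* The main claim is that
$$u(x,y)=u(x,y')\quad\text{for a.e. }(x,y,y')\text{ with }(x,y)\in E,\ y'\in W_2.\tag{3}$$
It suffices to fix $X_1,X_2$ in a basis of $V_1(H_1)$ and an open $W_0\Subset W_1$, and to treat the points with $x\in W_0$ at which the matrix $A_{x,y}=(X_1u,X_2u)(x,y)$ is invertible.

*Step 1: a closed polygon.* Define words
$$w_1=aba^{-1}b^{-1},\qquad w_{k+1}=aw_ka^{-1}w_k^{-1}.$$
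Reading $a,b$ as unit steps in the directions $e_1,e_2$ turns $w_k$ into a closed lattice path in $\mathbb R^2$. Off the grid lines, its winding number $n_k$ satisfies
$$n_1=1_{(0,1)^2},\qquad n_{k+1}=n_k(\cdot-e_1)-n_k.$$
By induction, $n_k$ vanishes on the left half-plane and $n_k(\frac12,\frac12)=\pm1$.

Take $k$ to be the step of $H_1$, and let $c:[0,N]\to\mathbb R^2$ be this lattice path. Reading $a,b$ instead as the unit time flows of $X_1,X_2$ gives a path $\gamma:[0,N]\to H_1$ starting at $e$, with velocity $\xi(t)\in\{\pm X_1,\pm X_2\}$. Since $w_k$ is a commutator of length $k+1$, we have $\gamma(N)=e$.

For small $r>0$ and a.e. $(x,y)\in W_0\times W_2$, define the absolutely continuous curve
$$c_{x,y,r}(t)=u(x,y)+r\int_0^t(\xi(\tau)u)(x\,\delta_r\gamma(\tau),y)\,d\tau .$$
For each $t$, we have $c_{x,y,r}(t)=u(x\,\delta_r\gamma(t),y)$ for a.e. $(x,y)$. Indeed, this holds for smooth $u$, and it passes to $W^{1,1}_{\rm loc}$ limits because right translations preserve Haar measure. In particular, $c_{x,y,r}$ is closed for a.e. $(x,y)$.

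*Step 2: the periods do not depend on $y$.* Let $R_t$ be precomposition with $(x,y)\mapsto(x\,\delta_r\gamma(t),y)$. It acts on distributions and commutes with every $Y\in V_1(H_2)$. By Fubini's theorem,
$$I_\alpha(x,y):=\int_{c_{x,y,r}}\alpha=r\int_0^NR_t\big(\alpha(u)\cdot\xi(t)u\big)(x,y)\,dt$$
a.e., and $I_\alpha\in L^1_{\rm loc}$. Put $q=\alpha(u)\cdot Yu$. By (2), in distributions,
$$YI_\alpha=r\int_0^NR_t(\xi(t)q)\,dt=\int_0^N\frac d{dt}R_tq\,dt=R_Nq-R_0q=0.$$
The fields $Y$ generate the Lie algebra of $H_2$, and $W_2$ is connected. So $I_\alpha$ is a.e. a function of $x$ alone. Using a countable family of forms that is dense in the supremum norm, we obtain, for each small $r$ and a.e. $(x,y,y')$,
$$\int_{c_{x,y,r}}\alpha=\int_{c_{x,y',r}}\alpha\qquad\text{for all }\alpha.\tag{4}$$

*Step 3: shrinking the polygon.* We have
$$\sup_t\Big|\frac{c_{x,y,r}(t)-u(x,y)}r-A_{x,y}c(t)\Big|\le\int_0^N\big|R_t(\xi(t)u)-\xi(t)u\big|(x,y)\,dt.$$
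By continuity of translations, the right side tends to $0$ in $L^1_{\rm loc}$ as $r\to0$. So it tends to $0$ a.e. along a sequence $r_l\to0$.

Fix $(x,y,y')$ such that this convergence holds at $(x,y)$ and $(x,y')$, the curves are closed and satisfy (4) for every $r_l$, and $A_{x,y}$ is invertible. For large $l$, the curve $c_{x,y,r_l}$ avoids the point $z_l=u(x,y)+r_lA_{x,y}(\frac12,\frac12)$ and has winding number $\pm1$ about it.

Suppose $u(x,y)\neq u(x,y')$. Then $c_{x,y,r_l}$ and $c_{x,y',r_l}$ are disjoint for large $l$. Multiply the angular form about $z_l$ by a compactly supported cutoff that equals $1$ on the first curve and vanishes near $z_l$ and on the second curve. The resulting form contradicts (4). This proves (3).

*Step 4.* Let $E_1$ be the set of $x$ for which $\{y:(x,y)\in E\}$ has positive measure. By (3), the Sobolev function $u(x,y)-u(x,y')$ vanishes a.e. on $E_1\times W_2\times W_2$. Hence so do its derivatives along $V_1(H_1)$. For a.e. triple in this set, therefore, $(x,y)\in E$ if and only if $(x,y')\in E$. Thus $E=E_1\times W_2$ up to a null set. ∎

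### 3.2. Verifying the identity

**Lemma 2.** *Let $U$ be open in a Carnot group, let $X,Y$ be commuting horizontal left invariant fields, and let $u\in W^{1,1}_{\rm loc}(U;\mathbb R^2)$. Then (2) holds in each of the following cases.*

(a) *$\det(Xu,Yu)=0$ a.e., and $|Du|$ satisfies (1).*

(b) *$u=\pi\circ f$, where $f\in W^{1,1}_{\rm loc}(U;\mathbb H)$ is continuous and satisfies condition 1 or 2 of Theorem D.*

*Proof.* Fix $\alpha$ and $\varphi\in C_c^\infty(U)$, and put $a=\partial_1\alpha_2-\partial_2\alpha_1$. Constants in this proof are independent of $\lambda$.

In case (a), truncate the components of $u$ at $\pm R$, where $\operatorname{spt}\alpha\subset(-R,R)^2$. This preserves the hypotheses and both sides of (2). So in both cases we may assume that $u$ is locally bounded.

Let $w=\chi u$, where $\chi\in C_c^\infty(U)$ equals $1$ on a neighbourhood $O$ of $\operatorname{spt}\varphi$. Put
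$$\Omega_\lambda=\{M|Dw|>\lambda\},\qquad T(\lambda)=\lambda\int_{\{|Dw|>\lambda/2\}}|Dw|.$$
Then $T(\lambda)=o(\lambda)$, and (P2) gives
$$\lambda\int_{\Omega_\lambda}(\lambda+|Dw|)\le CT(\lambda).\tag{5}$$
By (P2) and McShane extension, there is a $C\lambda$-Lipschitz map $v=v_\lambda$ equal to $w$ a.e. outside $\Omega_\lambda$. For any such $v$, smooth approximation in $W^{1,2}_{\rm loc}$ gives
$$X(\alpha(v)\cdot Yv)-Y(\alpha(v)\cdot Xv)=a(v)\det(Xv,Yv).$$
By (5), $\alpha(v)\cdot Xv\to\alpha(u)\cdot Xu$ in $L^1(O)$ as $\lambda\to\infty$, and likewise for $Y$. It therefore suffices to prove that
$$\mathcal E(\lambda):=\int\varphi\,a(v)\det(Xv,Yv)\longrightarrow0 .$$

(a) The integrand vanishes a.e. outside $\Omega_\lambda$, so $|\mathcal E(\lambda)|\le C\lambda^2|\Omega_\lambda|\le CT(\lambda)$. By (1) and the layer cake formula, $T(\lambda)\to0$.

(b) We first arrange that $v$ is uniformly close to $w$. Let $\omega$ be the modulus of continuity of $w$. For $i=1,2$, the functions
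$$w_i^-(x)=\inf_{x'}\big(w_i(x')+\lambda d(x,x')\big),\qquad w_i^+(x)=\sup_{x'}\big(w_i(x')-\lambda d(x,x')\big)$$
are $\lambda$-Lipschitz and satisfy $w_i^-\le w_i\le w_i^+$. Replace $v_i$ by $\max(w_i^-,\min(v_i,w_i^+))$. This preserves the properties of $v$, and $\Delta=v-w$ now satisfies
$$\|\Delta\|_\infty\le C\sup_{r\ge0}(\omega(r)-\lambda r).\tag{6}$$

In suitable coordinates on $\mathbb H$ we have $f=(u_1,u_2,\zeta)$, and (P1) gives the contact equations $X\zeta=u_1Xu_2$ and $Y\zeta=u_1Yu_2$. Hence $X(u_1Yu_2)=Y(u_1Xu_2)$. On $O$,
$$v_1\nabla v_2-u_1\nabla u_2=\Delta_1\nabla v_2-\Delta_2\nabla u_1+\nabla(u_1\Delta_2).$$
Since $\det(Xv,Yv)=X(v_1Yv_2)-Y(v_1Xv_2)$, it follows that on $O$
$$\det(Xv,Yv)=X(\Delta_1Yv_2-\Delta_2Yu_1)-Y(\Delta_1Xv_2-\Delta_2Xu_1).$$
By mollification, we may test this with the $C\lambda$-Lipschitz function $\varphi\,a(v)$. Since $\Delta=0$ a.e. outside $\Omega_\lambda$, (5) gives
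$$|\mathcal E(\lambda)|\le C\|\Delta\|_\infty T(\lambda).$$
Under condition 1, $T$ is bounded and $\|\Delta\|_\infty\to0$ by (6). Under condition 2, $T(\lambda)=o(\lambda^{2-p})$, while (6) with $\omega(r)\le Cr^\beta$ and $\beta=\frac{2-p}{3-p}$ gives
$$\|\Delta\|_\infty\le C\lambda^{-\beta/(1-\beta)}=C\lambda^{p-2}.$$
In both cases $\mathcal E(\lambda)\to0$. ∎

### 3.3. Proof of Theorems A and D

By (P3), $n=n'$, and we may assume $n\geq 2$. Fix $j$, and let $E_{ij}$ be the set where $Df$ is an isomorphism mapping $G_i$ onto $G'_j$. The sets $E_{1j},\dots,E_{nj}$ partition $U$ up to a null set.

Since $G_j'$ is nonabelian, there is a linear surjection $P:V_1(G'_j)\to\mathbb R^2$. For Theorem D take $P=\mathrm{id}$. Let $f_j$ be the $j$-th component of $f$, and put $u=P\circ\pi\circ f_j$. On $E_{ij}$, the differential of $u$ maps $V_1(G_i)$ onto $\mathbb R^2$ and annihilates the other factors.

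Fix $i$, and let $H_1=G_i$ and $H_2=\prod_{k\ne i}G_k$. For $X\in V_1(H_1)$ and $Y\in V_1(H_2)$, at a.e. point either $Xu=0$ or $Yu=0$. So Lemma 2 gives (2). Proposition 1 then shows that, up to a null set,
$$E_{ij}=\{x\in U:x_i\in A_{ij}\}\quad\text{for some }A_{ij}\subset U_i.$$
Two such cylinders of positive measure with different indices $i$ meet in positive measure. Hence exactly one $E_{ij}$, say the one with $i=\tau(j)$, has full measure. By (P3), $\tau$ is a bijection.

By (P1), for every $z\in G_j'$ the function $d(z,f_j)$ has zero horizontal derivatives along all factors other than $G_{\tau(j)}$. So it is a.e. a function of $x_{\tau(j)}$ alone. Letting $z$ range over a countable dense set gives the same for $f_j$. Thus $f$ splits. ∎

## 4. Holomorphicity in $W^{1,2}$

We prove the first assertion of Theorem C. Let $J$ be the complex structure of the Lie algebra, and put
$$Z_X=\tfrac12(X-iJX),\qquad \bar Z_X=\tfrac12(X+iJX).$$
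Then $[Z_X,Z_{X'}]=Z_{[X,X']}$ and $[Z_X,\bar Z_{X'}]=0$. A distribution annihilated by $\bar Z_X$ for all $X\in V_1$ is, by taking brackets, annihilated by every $\bar Z_X$. It is therefore a holomorphic function.

Let $u=\pi\circ f$, with values in $\mathbb C^{2m}$. By (P4), at a.e. point one of the following holds for all $X\in V_1$:

* $Df$ is complex linear, $\bar Z_Xu=0$ and $Z_Xu=Df(X)$;
* $Df$ is antilinear and $Z_Xu=0$.

Since $m\ge2$, there are commuting, $\mathbb C$-linearly independent $X_1,X_2\in V_1$. Write $Z_k=Z_{X_k}$, and let
$$h=Z_1u\wedge Z_2u,$$
a locally integrable function with values in $\Lambda^2_{\mathbb C}\mathbb C^{2m}$. It is nonzero in the first case and zero in the second.

For $X\in V_1$ the fields $Z_1,Z_2,\bar Z_X$ commute, so
$$\bar Z_Xh=Z_1(\bar Z_Xu\wedge Z_2u)+Z_2(Z_1u\wedge\bar Z_Xu).$$
This holds for smooth $u$, and hence in distributions for $u\in W^{1,2}_{\rm loc}$. Both products on the right vanish a.e. So $h$ is holomorphic, and either $h=0$ a.e. or $h\neq0$ a.e.

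After composing $f$ with conjugation if necessary, $Df$ is therefore complex linear a.e. Then $u$ is holomorphic, so $|Df|$ is locally bounded and $f$ has a locally Lipschitz representative. By (P1), each holomorphic coordinate of $f$ is annihilated by $\bar Z_X$ for $X\in V_1$. Thus $f$ is holomorphic. ∎

## 5. Flexibility below exponent 2

In this section $G,G'$ are arbitrary Carnot groups. We regard $\ell\in V_1^*$ as a function on $G$ through $\pi$. Fix an orthonormal basis $\mathcal Y$ of $V_1(G')$. Constants $C,C_1,C_2$ depend only on $G,G'$ and $\mathcal Y$. Let $\mathcal R$ be the set of homomorphisms
$$x\mapsto\exp(\ell(x)Y),\qquad \ell\in V_1^*,\ Y\in\mathcal Y.$$

Call a set $\mathcal K$ of graded homomorphisms $G\to G'$ *admissible* if the following holds. For every $\ell\in V_1^*$ and $Y\in\mathcal Y$, there are $\ell'\in V_1^*$ and a unit vector $Y'\in V_1(G')$, with $|\ell'|\le|\ell|$ and $[Y,Y']=0$, such that both homomorphisms
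$$x\mapsto\exp\big(\ell(x)Y\pm\ell'(x)Y'\big)\tag{7}$$
lie in the closure $\overline{\mathcal K}$.

**Theorem E.** *Let $\mathcal K$ be admissible and $A_0,A_1\in\mathcal K$. There are maps $f,F:G\to G'$, lying in $W^{1,p}_{\rm loc}$ for all $p<2$, with differentials in $\mathcal K$ a.e., which equal $A_0$ on $B(e,1)$ and $A_1$ outside $\overline B(e,4)$. Moreover, $|Df|$ is locally in weak $L^2$ and $F$ is continuous.*

*Proof of Theorem B and the second assertion of Theorem C, assuming Theorem E.* First, for $H$ as in Theorem B, every endomorphism of $V_1(H)$ of rank at most one is a limit of restrictions of graded automorphisms. For free groups this holds because all of $GL(V_1)$ extends.

For $\mathbb H_m$, take a symplectic basis beginning with a symplectic pair. The map $\operatorname{diag}(1,t^2,t,\dots,t)$ scales the symplectic form by $t^2$, so it extends to an automorphism. It tends to a rank one map as $t\to0$. The symplectic group is transitive on nonzero vectors and on nonzero covectors, so all rank one maps arise in this way. The same argument for $\mathbb H_m^{\mathbb C}$, together with conjugation, gives all complex linear or antilinear maps of complex rank at most one.

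Let $\mathcal K$ be the set of graded automorphisms of $G=G'$.

For $G=H\times H$, choose $\mathcal Y$ so that each element lies in one factor. Write $\ell=\ell_1+\ell_2$ according to the factors, and take $\ell'=\ell_1-\ell_2$ and $Y'=Y$. The maps (7) are $\exp(2\ell_i(x)Y)$, $i=1,2$. They lie in $\overline{\mathcal K}$: approximate the rank one block as above, and use a small dilation between the two remaining factors. Apply Theorem E with $A_0$ the swap and $A_1=\mathrm{id}$.

For $G=\mathbb H_m^{\mathbb C}$ with a Hermitian metric, take $\ell'=-\ell\circ J$ and $Y'=JY$. The maps (7) are complex linear and antilinear, respectively, of complex rank at most one. Apply Theorem E with $A_0$ the conjugation and $A_1=\mathrm{id}$. ∎

It remains to prove Theorem E.

### 5.1. Gluing and limits

The following fact is immediate from the definition of distributional derivatives.

**(L)** If $W^{1,1}_{\rm loc}$ maps $f_k$ converge pointwise and locally boundedly to $f$, and $|Df_k|\le\Gamma\in L^1_{\rm loc}$, then $f\in W^{1,1}_{\rm loc}$ and $|Df|\le\Gamma$.

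Let $\Omega\subset G$ be bounded and open. We say that $g\in W^{1,1}(\Omega;G')$ *fills* $h:\partial\Omega\to G'$ if $g(x)\to h(\xi)$ whenever $x\to\xi\in\partial\Omega$.

**Lemma 3.** *Suppose $g$ fills $h|_{\partial\Omega}$. Let $f$ equal $g$ on $\Omega$ and $h$ elsewhere.*

(a) *If $h$ is Lipschitz on a closed set $S\supset\partial\Omega$, then $f$ is in $W^{1,1}_{\rm loc}$ on the interior of $S\cup\Omega$.*

(b) *If $h\in W^{1,1}_{\rm loc}(W;G')$, $\overline\Omega\subset W$, and $h|_{\overline\Omega}$ is continuous, then $f\in W^{1,1}_{\rm loc}(W;G')$.*

*Proof.* Fix $z\in G'$. Let $\psi=d(z,h)$, extended to $G$ by McShane's theorem in case (a). The function $w=1_\Omega\,(d(z,g)-\psi)$ tends to $0$ at $\partial\Omega$. So the functions $(|w|-\varepsilon)_+\operatorname{sgn}w$ have compact support in $\Omega$. Their gradients are dominated by an integrable function independent of $\varepsilon$ and $z$. Letting $\varepsilon\to0$ gives $w\in W^{1,1}(G)$ with the same bound. Finally, $d(z,f)=\psi+w$. ∎

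### 5.2. A rank one filling

Let $\Omega\subset G$ be nonempty, bounded and open, and let $h:\partial\Omega\to G'$ be $L$-Lipschitz, $L>0$. Put $\rho(x)=d(x,\partial\Omega)$, and let $x^*$ denote a nearest point of $\partial\Omega$. Let $\mu:\Omega\to(0,\infty)$ be continuous, with
$$\operatorname{diam}h\big(\partial\Omega\cap B(x,2\rho(x))\big)\le\mu(x)\le4L\rho(x).\tag{8}$$
The choice $\mu=4L\rho$ is always allowed. A smaller $\mu$ will be needed only to obtain continuous examples.

**Lemma 4.** *There are a continuous map $\tilde h:\Omega\to G'$, a map $g\in W^{1,1}(\Omega;G')$ and a continuous function $s:\Omega\to[0,2]$ such that:*

1. *$d(\tilde h(x),h(x^*))\le C\mu(x)$ and $d(g(x),\tilde h(x))\le\mu(x)/20$ for all $x$; in particular, $g$ is bounded and fills $h$;*
2. *$|\{s<\sigma\}|\le C\sigma^2|\Omega|$ for all $\sigma>0$;*
3. *$g$ is $CL/s(x)$-Lipschitz near each $x$ with $s(x)>0$, and $Dg\in\mathcal R$ a.e.*

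*Proof. Step 1: coloured Whitney covers.* Let $0<\delta\le1/10$. By the $5r$-covering lemma there are balls $B(x_i,r_i)$ covering $\Omega$, with $r_i=\delta\rho(x_i)$, such that the balls $B(x_i,r_i/5)$ are disjoint.

Intersecting balls $B(x_i,3r_i)$ have comparable radii, so each meets boundedly many others. We can therefore colour the indices with $q=q(G)\ge3$ colours so that balls $B(x_i,3r_i)$ of the same colour are disjoint. Put
$$\varphi_i=\min\big(1,(2-d(\cdot,x_i)/r_i)_+\big),\qquad\Phi_c=\sum_{i\text{ of colour }c}\varphi_i .$$
Then $0\le\Phi_c\le1$ and $\max_c\Phi_c=1$ on $\Omega$.

Call $i$ *active at $x$* if $\varphi_i$ does not vanish identically on $N_x=B(x,\delta\rho(x)/4)$. Since $\rho$ is $1$-Lipschitz, an active index satisfies
$$0.8\rho(x)\le\rho(x_i)\le1.3\rho(x),\qquad N_x\subset B(x_i,3r_i),\qquad d(x,x_i)<4\delta\rho(x).\tag{9}$$
Thus each colour has at most one index active at $x$, and $\Phi_c$ is $2/(\delta\rho(x))$-Lipschitz on $N_x$.

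*Step 2: the continuous extension.* For $a_0,\dots,a_q\in G'$ and $t\in[0,1]^q$, set
$$z_0=a_0,\qquad z_c=z_{c-1}\exp\big(t_c\log(z_{c-1}^{-1}a_c)\big),\qquad\Pi(a_0,\dots,a_q;t)=z_q.$$
The map $\Pi$ is continuous, and is equivariant under left translations and dilations of $G'$. It does not depend on $a_c$ if $t_c=0$, nor on $a_0$ if some $t_c=1$.

Use the cover with $\delta=1/10$, and define $\tilde h(x)=\Pi(a_0,\dots,a_q;\Phi(x))$. Here $a_c=h(x_i^*)$ if $i$ has colour $c$ and $\varphi_i(x)>0$; the other entries are irrelevant.

On all of $N_x$ we may use fixed entries: $a_c=h(x_i^*)$ for the active indices, and $h(x^*)$ for $a_0$ and the remaining colours. By (9), $d(x,x_i^*)<2\rho(x)$ for active $i$. So by (8) all entries lie within $\mu(x)$ of $h(x^*)$.

Translate and dilate these entries into $\overline B(e,1)$. Boundedness and uniform continuity of $\Pi$ on $\overline B(e,1)^{q+1}\times[0,1]^q$ give the first inequality in assertion 1, and also
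$$d(\tilde h(x'),\tilde h(x))\le\mu(x)\,\omega_0\big(d(x,x')/\rho(x)\big)\qquad\text{if }d(x,x')<\rho(x)/40.\tag{10}$$
Here $\omega_0$ is a nondecreasing modulus of continuity depending only on the groups.

*Step 3: projection onto a graph.* Any $y,y'\in G'$ can be joined by a polygon of length at most $C_1d(y,y')$ whose sides lie in cosets $a\exp(\mathbb RY)$, $Y\in\mathcal Y$. This follows from the usual proof of Chow's theorem [Mo, Chapter 2] and dilation.

Fix $\delta\le1/160$ with $(1+2C_1)\omega_0(4\delta)\le1/20$, and from now on use the cover with this $\delta$. Put $y_i=\tilde h(x_i)$. Join $y_i$ to $y_j$ by such a polygon $\gamma_{ij}:[0,1]\to G'$, parametrized with constant speed, with $\gamma_{ji}(t)=\gamma_{ij}(1-t)$. By (9) and (10), polygons between indices active at $x$ have length at most $\mu(x)/20$ and stay within $\mu(x)/20$ of $\tilde h(x)$.

Let $\tau\in[0,\frac12]^q$, to be chosen below, and put $\Psi_c=\Phi_c-\tau_c$. Let $\theta$ be the maximum of $0$ and the third largest of $\Psi_1,\dots,\Psi_q$. Define
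$$b_c=(\Psi_c-\theta)_+,\qquad s=\sum_cb_c.$$
At each point at most two $b_c$ are nonzero, and $b_c>0$ implies $\Phi_c>0$. These functions are $C/\rho(x)$-Lipschitz on $N_x$. Define $g$ as follows.

* If only $b_c(x)$ is positive, and $i$ is the active index of colour $c$, put $g(x)=y_i$.
* If $b_c(x),b_{c'}(x)>0$, with corresponding active indices $i,j$, put $g(x)=\gamma_{ij}(b_{c'}(x)/s(x))$.
* If $s(x)=0$, put $g(x)=\tilde h(x)$.

Assertion 1 now holds.

On $N_x\cap\{s>0\}$, the vector $b/s$ lies in the $1$-skeleton of the standard simplex spanned by the active colours. There $g$ is the composition of $b/s$ with the map given on edges by the $\gamma_{ij}$. That map is $C\mu(x)$-Lipschitz, since the path metric of the skeleton is comparable to its Euclidean metric. If $s(x)>0$, it follows that $g$ is Lipschitz near $x$ with constant
$$\frac{C\mu(x)}{\rho(x)s(x)}\le \frac{CL}{s(x)}.$$
On $\{s>0\}$, the map $g$ takes values in countably many cosets $a\exp(\mathbb RY)$. At a point of differentiability that is a density point of the preimage of such a coset, $Dg$ has image in $\exp(\mathbb RY)$. Thus $Dg\in\mathcal R$ a.e. on $\{s>0\}$.

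*Step 4: choice of $\tau$.* We have $\max_c\Psi_c\ge\frac12$. So if $s(x)<\sigma\le\frac12$, then $\theta(x)>0$, and three of the numbers $\Psi_c(x)$ lie within $\sigma$ of one another.

For distinct colours $c,c',c''$, let $\nu$ be the pushforward of Haar measure on $\Omega$ under $(\Phi_c-\Phi_{c''},\Phi_{c'}-\Phi_{c''})$. The set on which $\Psi_c,\Psi_{c'},\Psi_{c''}$ lie within $\sigma$ of one another has measure at most
$$\sigma^2\nu^*(\tau_c-\tau_{c''},\tau_{c'}-\tau_{c''}),\qquad\text{where }\ \nu^*(z)=\sup_{r>0}r^{-2}\nu(z+[-r,r]^2).$$
The weak type maximal inequality in $\mathbb R^2$ gives $|\{\nu^*>\Lambda|\Omega|\}|\le C/\Lambda$.

If $\tau$ is uniformly distributed in $[0,\frac12]^q$, the argument of $\nu^*$ above has bounded density. There are at most $q^3$ triples. So for a large constant $\Lambda$, some $\tau$ makes all these values of $\nu^*$ at most $\Lambda|\Omega|$. This gives assertion 2 for $\sigma\le\frac12$, and the case $\sigma>\frac12$ is trivial. In particular $s>0$ a.e., which completes assertion 3.

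*Step 5: $g$ is Sobolev.* Put $\chi_\sigma=\min(1,(s/\sigma-1)_+)$. For compact $Z\subset\Omega$, assertion 2 gives
$$\int_Z|\nabla\chi_\sigma|\le C_Z\,\sigma^{-1}|\{s\le2\sigma\}|\longrightarrow0\qquad(\sigma\to0).$$
For $z\in G'$, the locally Lipschitz functions $\chi_\sigma d(z,g)$ converge to $d(z,g)$ in $L^1$. Their gradients are bounded by $CL/s+\|d(z,g)\|_\infty|\nabla\chi_\sigma|$. By assertion 2, $1/s\in L^1(\Omega)$. Hence $g\in W^{1,1}(\Omega;G')$. ∎

By Vitali's theorem, almost all of $\Omega$ can be covered by disjoint closed balls $B=\overline B(x_B,r_B)\subset\{s>0\}$ on which $s\le2s(x_B)$ and $g$ is $L_B$-Lipschitz, where $L_B=CL/s(x_B)$. We call these balls *cells* of $g$. By assertion 2,
$$\sum_{B:\,L_B>t}|B|\le CL^2t^{-2}|\Omega|\qquad(t>0).\tag{11}$$
When choosing the cells, we may require $r_B$ to be smaller than any prescribed positive function of $x_B$.

### 5.3. Replacing rank one differentials

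For the rest of the paper, $\mathcal K$ is admissible.

**Lemma 5.** *Let $g$ be $L$-Lipschitz on a closed ball $B$, with $L>0$ and $Dg\in\mathcal R$ a.e. Let $0<\eta<1$. There are a finite union $K\subset\operatorname{int}B$ of disjoint closed balls, with $|B\setminus K|<\eta|B|$, and a $4L$-Lipschitz map $h:K\cup\partial B\to G'$ such that $h=g$ on $\partial B$ and, on each ball of $K$, $h$ is a left translate of an element of $\mathcal K$.*

*Proof.* Given $A=\exp(\ell(\cdot)Y)\in\mathcal R$ and $\varepsilon>0$, take $\ell',Y'$ as in (7) and set
$$P_{A,\varepsilon}(x)=\exp\big(\ell(x)Y+\operatorname{dist}(\ell'(x),\varepsilon\mathbb Z)\,Y'\big).$$
Since $Y$ and $Y'$ commute, this map is $2|A|$-Lipschitz and within $\varepsilon$ of $A$. Near a.e. point it is a left translate of one of the maps (7).

Choose $\kappa>0$ so small that shrinking a radius by the factor $1-\kappa$ retains more than the fraction $1-\eta/2$ of the measure of a ball. By Pansu's and Vitali's theorems, there are finitely many disjoint balls $\overline B(x_i,r_i)\subset\operatorname{int}B$, of total measure greater than $(1-\eta/2)|B|$, on which
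$$d\big(g(x),g(x_i)A_i(x_i^{-1}x)\big)\le\kappa Lr_i,\qquad A_i=Dg(x_i)\in\mathcal R .$$
On $D_i=\overline B(x_i,(1-\kappa)r_i)$ put
$$h_0(x)=g(x_i)\,P_{A_i,\kappa Lr_i}(x_i^{-1}x),$$
and on $\partial B$ put $h_0=g$.

On $D_i$, the map $h_0$ is $2L$-Lipschitz and within $2\kappa Lr_i$ of $g$. Since $G$ is geodesic, $d(D_i,D_j)\ge\kappa(r_i+r_j)$ for $i\neq j$, and $d(D_i,\partial B)\ge\kappa r_i$. Hence $h_0$ is $3L$-Lipschitz. Also $\sum|D_i|>(1-\eta)|B|$.

By Vitali's theorem again, there are finitely many disjoint closed balls $K_j\subset\bigcup D_i$, of total measure greater than $(1-\eta)|B|$, on which $h_0=a_jT_j$ with $a_j\in G'$, $T_j\in\overline{\mathcal K}$ and $|T_j|\le2L$. Let $K=\bigcup K_j$, and replace each $T_j$ by a nearby element of $\mathcal K$. The finitely many compact sets $K_j$ and $\partial B$ are at positive distances from one another. So the resulting map $h$ is $4L$-Lipschitz if the replacements are close enough. ∎

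**Proposition 6.** *Let $\Omega,h,L,\mu$ and $\tilde h$ be as in Lemma 4. There is a map $f\in W^{1,1}(\Omega;G')$ filling $h$ such that*
$$Df\in\mathcal K\ \text{a.e.},\qquad d(f,\tilde h)\le\mu/10,\qquad|\{|Df|>t\}|\le CL^2t^{-2}|\Omega|\quad(t>0).$$

*Proof.* Start with the map $g$ of Lemma 4 and a family $\mathcal B_0$ of its cells. We define generations $\mathcal B_k$ of cells recursively.

To *refine* $B\in\mathcal B_k$, apply Lemma 5 to the current map on $B$, with constants $L_B$ and $\eta_B\le\frac12$. This gives a set $K_B$ and a $4L_B$-Lipschitz map on $K_B\cup\partial B$. Fill it in on $\operatorname{int}B\setminus K_B$ by Lemma 4, using the largest choice in (8). The cells of this filling are the *children* of $B$, and they belong to $\mathcal B_{k+1}$.

By Lemma 3(a), the new map on $\operatorname{int}B$ is Sobolev and fills the old boundary values. By Lemma 3(b), inserting it preserves the Sobolev property on $\Omega$. By the Lipschitz bounds and Lemma 4(1), refinement moves values by at most $C_2L_Br_B$.

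We make two choices. First, when selecting the cells of generation $k$, we take them so small that
$$C_2L_Br_B\le\frac{2^{-k}}{40}\min_B\mu,\tag{12}$$
where $\mu$ is the given function on $\Omega$. Second, we take $\eta_B$ so small that, by (11), the children $B'$ of $B\in\mathcal B_k$ satisfy
$$\sum_{B':\,L_{B'}>t}|B'|\le C(4L_B)^2t^{-2}\eta_B|B|\le2^{-k}L^2t^{-2}|B|\qquad(t>0).$$
The cells of each generation are disjoint. Summing over all generations shows that $\Gamma=4\sup_BL_B1_B$ satisfies
$$|\{\Gamma>t\}|\le CL^2t^{-2}|\Omega|.$$
In particular, $\Gamma\in L^1(\Omega)$.

Enumerate all cells so that parents precede their children, and refine them one at a time. Each intermediate map is Sobolev, and its differential is bounded by $\Gamma$. By (12), these maps converge pointwise and boundedly to a map $f$ with $d(f,g)\le\mu/20$. So $d(f,\tilde h)\le\mu/10$. By (L), $f$ is Sobolev with $|Df|\le\Gamma$, and it fills $h$.

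Finally, $\sum_{B\in\mathcal B_k}|B|\le2^{-k}|\Omega|$, so almost every point lies in some $K_B$. The map is never changed on $K_B$ after $B$ is refined. Hence $Df\in\mathcal K$ a.e. ∎

### 5.4. Proof of Theorem E

**The map $f$.** The map equal to $A_0$ on $\overline B(e,2)$ and to $A_1$ outside $B(e,3)$ is Lipschitz. Fill it in on the annulus by Proposition 6. By Lemma 3(a), the resulting map $f$ has all the required properties.

**The map $F$.** Let $W=\{1<d(e,\cdot)<4\}$. We construct maps $f_k\in W^{1,1}_{\rm loc}(G;G')$ and continuous maps $F_k:G\to G'$ such that:

* $Df_k\in\mathcal K$ a.e., and $|Df_k|$ is locally in weak $L^2$;
* $f_k=f$ a.e. outside a compact subset of $W$;
* $d(f_k,F_k)\le\varepsilon_k:=2^{-k}\varepsilon_0$ everywhere.

Take $f_0=f$. Let $F_0$ equal $\tilde h$ on the filled annulus and $f$ elsewhere, and take $\varepsilon_0$ large.

Suppose $f_k$ and $F_k$ are given. The function $|Df_k|$ is locally integrable, and is bounded outside a compact subset of $W$. So for large $\lambda$ the set $\Omega_\lambda=\{M|Df_k|>\lambda\}$ has compact closure in $W$. By (P2), $|\Omega_\lambda|\le c_k\lambda^{-2}$ with $c_k$ independent of $\lambda$, and $f_k$ is $L$-Lipschitz on $G\setminus(\Omega_\lambda\cup N)$ with $L=C\lambda$.

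Extend this restriction by continuity to a map $h_k$ on the closure $S$ of its domain, and put $O_k=G\setminus S$. Then $h_k=f_k$ a.e. on $S$, and $d(h_k,F_k)\le\varepsilon_k$ on $S$. Also $|O_k|=|\Omega_\lambda|$. The set $O_k\setminus\overline{\Omega_\lambda}$ is open and null, so $O_k\subset\overline{\Omega_\lambda}$. If $O_k$ is empty, take $f_{k+1}=F_{k+1}=h_k$.

Otherwise let $\rho=d(\cdot,\partial O_k)$ on $O_k$. As $\lambda\to\infty$ we have $|O_k|\to0$, and hence $\sup\rho\to0$. So for large $\lambda$, the oscillation of $F_k$ on each ball $B(x,2\rho(x))$, $x\in O_k$, is at most $\varepsilon_k$. Therefore (8) holds for $h_k$ with
$$\mu=\min(3\varepsilon_k,\,4L\rho).$$

Apply Proposition 6 on $O_k$. There let $f_{k+1}$ be the resulting filling and $F_{k+1}$ the corresponding map $\tilde h$. On $S$ let both equal $h_k$. Then $f_{k+1}$ is Sobolev by Lemma 3(a), $F_{k+1}$ is continuous by Lemma 4(1), and
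$$d(f_{k+1},F_{k+1})\le\tfrac3{10}\varepsilon_k\le\varepsilon_{k+1},\qquad d(F_{k+1},F_k)\le C\varepsilon_k.\tag{13}$$
The other inductive properties follow from Proposition 6 and the locality in (P1).

For $p<2$, the distribution bound in Proposition 6 gives
$$\int_{O_k}|Df_{k+1}|^p\le C(p)\,\lambda^p|O_k|\le C(p)\,c_k\lambda^{p-2}.$$
With $p_k=2-\frac1{k+1}$, we may therefore choose $\lambda$ so large that also
$$|O_k|\le2^{-k},\qquad\|Df_{k+1}\|_{L^{p_k}(O_k)}\le2^{-k}.\tag{14}$$

By (13), the sequences $F_k$ and $f_k$ converge uniformly to the same continuous map $F$. Every $|Df_k|$ is bounded by
$$\Gamma=|Df_0|+\sum_{j\geq 0}1_{O_j}|Df_{j+1}|.$$
Fix $p<2$. Each term is in $L^p_{\rm loc}$. By (14) and Hölder's inequality, the terms with $p_j\ge p$ have $L^p$ norm at most $2^{-j}$. So $\Gamma\in L^p_{\rm loc}$, and (L) gives $F\in W^{1,p}_{\rm loc}$.

Finally, $F=f_k$ a.e. outside $\bigcup_{j\ge k}O_j$, a set of measure at most $2^{1-k}$. Hence $DF\in\mathcal K$ a.e. Also $F=f$ a.e. outside $W$, so by continuity $F$ has the prescribed values on $B(e,1)$ and outside $\overline B(e,4)$. ∎
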